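\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\K}{\mathsf K}
\newcommand{\E}{\mathbb E}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title[The exact order of the equivalence constants]{The sup-norm and the norm of the coefficients: the exact order of the equivalence constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A^m_{p,r}(n)$ be the largest ratio between the $\ell_r$-norm of the coefficients of an $m$-homogeneous polynomial in $n$ complex variables and its sup-norm on the unit ball of $\ell_p^n$. We determine $A^m_{p,r}(n)$ for all $p,r\in[1,\infty]$ and all $n$, up to a factor depending only on $m$. This completes a theorem of Galicer, Mansilla and Muro. In the regions they left open, the order was known up to a power of $\log n$ or up to $n^{o(1)}$, the latter by recent work of Barbosa, N\'u\~nez-Alarc\'on, Raposo and Santos. The main tool is a Kahane--Salem--Zygmund inequality for forms with a prescribed number of nonzero coefficients, which is sharp up to constants at every density.

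As applications, we obtain Steiner polynomials of maximal order of size that are uniformly bounded on the Euclidean ball, and we answer a question on the interpolation of injective tensor products.
\end{abstract}

\maketitle

\section{Introduction}

We write $\ell_p^n$ for $\mathbb C^n$ with the $p$-norm, $B_{\ell_p^n}$ for its closed unit ball, $p'$ for the conjugate exponent of $p$, and $[n]=\{1,\dots,n\}$. For an $m$-homogeneous polynomial $P(z)=\sum_{|\alpha|=m}P_\alpha z^\alpha$ in $n$ complex variables, let
\[
|P|_r=\Big(\sum_{|\alpha|=m}|P_\alpha|^r\Big)^{1/r},\qquad \|P\|_p=\sup_{z\in B_{\ell_p^n}}|P(z)|.
\]
An $m$-linear form $T$ on $\ell_{p_1}^n\times\dots\times\ell_{p_m}^n$ has coefficients $T_v=T(e_{v_1},\dots,e_{v_m})$, $v\in[n]^m$. Their $\ell_r$-norm is denoted by $|T|_r$, and the operator norm of $T$ by $\|T\|$. Throughout, $a\ll b$ means $a\le Cb$ with $C$ depending \emph{only on $m$}, and $a\sim b$ means $a\ll b\ll a$.

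The basic relations between these norms are due to Bohnenblust and Hille \cite{BH}, Hardy and Littlewood \cite{HL}, Praciano-Pereira \cite{PP}, and Dimant and Sevilla-Peris \cite{DS}; see also \cite{AP}.

\begin{theorem}[Hardy--Littlewood inequalities]\label{HL}
Let $m\ge1$, let $T$ be an $m$-linear form on $\ell_{p_1}^n\times\dots\times\ell_{p_m}^n$, and put $\sigma=\sum_i1/p_i$.
\begin{enumerate}
\item[(i)] If $\sigma\le\frac12$, then $|T|_{\frac{2m}{m+1-2\sigma}}\ll\|T\|$.
\item[(ii)] If $\frac12\le\sigma<1$, then $|T|_{\frac1{1-\sigma}}\ll\|T\|$.
\item[(iii)] If $\sigma\ge\frac12$, then $|T|_2\ll n^{\sigma-\frac12}\|T\|$.
\end{enumerate}
\end{theorem}

From now on $m\ge2$. For general exponents the comparison depends on the dimension, and Galicer, Mansilla and Muro \cite[Problem 1.3]{GMM} asked for this dependence.

\begin{problem}\label{prob}
Let $A^m_{p,r}(n)$ be the least constant such that $|P|_r\le A^m_{p,r}(n)\|P\|_p$ for all $m$-homogeneous polynomials $P$ in $n$ variables. Find its order of growth in $n$.
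\end{problem}

Their main theorem \cite[Theorem 2.1]{GMM} gives the answer outside two regions. For $1<p\le2$ and $p'<r<\infty$, their upper and lower bounds differ by $(\log n)^{3/p'}$. For $m\ge3$, most of the strip $2<p<m$, $2<r<\infty$ is left undetermined. Barbosa, N\'u\~nez-Alarc\'on, Raposo and Santos \cite[Theorem 1.3]{BNRS}, building on \cite{Bay,BPRT}, recently found the exponent in this strip: they proved $A^m_{p,r}(n)=n^{\beta+o(1)}$ with an explicit $\beta=\beta(m,p,r)$.

In Theorem~\ref{main} we remove both the logarithm and the $o(1)$, and so solve Problem~\ref{prob} for all $m$, $p$ and $r$. Our constants do not depend on $p$ or $r$, so these exponents may vary with $n$.

The difficulty lies in the lower bounds, which require forms with many unimodular coefficients and small norm. For $\mathbf p=(p_1,\dots,p_m)$ and an integer $1\le N\le n^m$, let $\K_{\mathbf p}(n,N)$ be the least norm on $\ell_{p_1}^n\times\dots\times\ell_{p_m}^n$ of a form with $N$ coefficients of modulus one and all the others zero. We write $\K_p$ when all the exponents equal $p$. The classical Kahane--Salem--Zygmund inequality concerns $N=n^m$. For $p_i\ge2$ and $N=n^{d+o(1)}$, $1\le d\le m$, the quantity $\K_{\mathbf p}(n,N)$ was found up to a factor $n^{o(1)}$ in \cite[Theorem 1.1]{BNRS}. We find it up to a constant.

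\begin{theorem}[Sparse Kahane--Salem--Zygmund inequality]\label{KSZ}
Let $1\le N\le n^m$, $2\le p_1\le\dots\le p_m\le\infty$ and $\sigma=\sum_i1/p_i$.
\begin{enumerate}
\item[(i)] If $\sigma\le\frac12$, then $\K_{\mathbf p}(n,N)\sim N^{\frac{m+1-2\sigma}{2m}}$.
\item[(ii)] If $\sigma\ge\frac12$, let $k\ge0$ be the least integer for which $c:=1-\sum_{i>k}1/p_i$ is positive. Then
\[
\K_{\mathbf p}(n,N)\sim\max\Big\{1,\ \Big(\frac N{n^k}\Big)^{c},\ N^{\frac12}n^{\frac12-\sigma}\Big\}.
\]
\item[(iii)] For $1\le p\le2$ we have $\K_p(n,N)\sim\max\{1,N/n^{m-1}\}^{1/p'}$.
\end{enumerate}
The upper bounds are attained by forms with coefficients in $\{0,1,-1\}$.
\end{theorem}

The new content is the upper bound in (ii) and its consequence (iii). Part (i) and the lower bounds are known.

A \emph{partial Steiner system} $S_p(m-1,m,n)$ is a family of $m$-subsets of $[n]$, no two of which have $m-1$ common elements. It has at most $\frac1m\binom n{m-1}$ members. A \emph{Steiner polynomial} is a sum, with signs, of the corresponding monomials. The logarithm in \cite{GMM} comes from the estimate for these polynomials in \cite[Theorem 2.5]{GMS}. For a suitable system it can be removed.

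\begin{corollary}\label{steiner}
For every $n\ge m$ there is a Steiner polynomial $P$, supported on an $S_p(m-1,m,n)$ system with $\gg n^{m-1}$ members, such that $\|P\|_p\ll1$ for $1\le p\le2$ and $\|P\|_p\ll n^{m(\frac12-\frac1p)}$ for $2\le p\le\infty$.
\end{corollary}

We comment on the method. As in \cite{BNRS}, the support and the signs are random. The separation of large and small terms goes back to Kahn and Szemer\'edi \cite{FKS}, and the removal of points of high degree to Feige and Ofek \cite{FO}. For the Euclidean norm of sparse random tensors, bounds without logarithms were recently obtained by Lucca and Pesenti \cite{LP}, for densities at most $n^{-1-\varepsilon}$, and by Zhou and Zhu \cite{ZZ}, for densities at least of order $(\log n)/n$. At the density $1/n$ needed for Corollary~\ref{steiner}, the norm of the untrimmed tensor is unbounded \cite{ZZ}. Our union bound, like that of \cite{ZZ}, pays only once for each level set of the test vectors, and their method combined with a deletion step may well give the case $p=2$.

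For $p>2$ two further ideas are used. First, a rearrangement bounds each term of the form by an expression in only $k+2$ of its $m$ indices. Second, the exceptional terms are charged to coordinates and summed over all scales at once by H\"older's inequality.

Section~\ref{secmain} solves Problem~\ref{prob} using Theorem~\ref{KSZ} and gives an application to interpolation. Theorem~\ref{KSZ} and Corollary~\ref{steiner} are proved in Section~\ref{secsparse}. Since we need the constants in Theorem~\ref{HL} to be independent of the exponents, Section~\ref{secHL} includes a short proof of it.

\section{Main results}\label{secmain}

Let $\widetilde A^m_{p,r}(n)$ be the least constant such that $|T|_r\le\widetilde A^m_{p,r}(n)\|T\|$ for all $m$-linear forms on $(\ell_p^n)^m$. Then
\begin{equation}\label{polar}
A^m_{p,r}(n)\ll\widetilde A^m_{p,r}(n)\le A^m_{p,r}(mn).
\end{equation}
The first inequality is polarization. For the second, split $z\in\mathbb C^{mn}$ into $m$ blocks and put
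\begin{equation}\label{blocks}
P(z)=T(z^{(1)},\dots,z^{(m)}),
\end{equation}
so that $|P|_r=|T|_r$ and $\|P\|_p\le\|T\|$.

For $2<p\le m$ we use the notation
\[
h=\lceil p\rceil-1,\qquad p_h=\frac{2m}{m-h+1},\qquad \kappa=\frac{2m-(m-h+1)p}{2h-p}.
\]

\begin{theorem}\label{main}
For all $m\ge2$, $n\ge1$ and $p,r\in[1,\infty]$ we have
\[
A^m_{p,r}(n)\sim\widetilde A^m_{p,r}(n)\sim n^{\varphi(p,r)},
\]
with constants depending only on $m$, where $\varphi(p,r)$ is given by the following table.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{lll}
(A)&0&[r\le2,\ \frac1p+\frac1r\le\frac{m+1}{2m}]\ \text{ or }\ [r\ge2,\ p>m,\ \frac mp+\frac1r\le1],\\
(B)&\frac mp+\frac1r-1&[r\ge2,\ p>m,\ \frac mp+\frac1r\ge1],\\
(C)&\frac mp+\frac mr-\frac{m+1}2&[r\le2\le p,\ \frac1p+\frac1r\ge\frac{m+1}{2m}],\\
(D)&\frac mr+\frac1p-1&[p\le2,\ r\le p'],\\
(E)&\frac{m-1}r&[p\le2,\ r\ge p'],\\
(F)&\frac{m-h}r&[2<p\le m,\ p<p_h,\ \frac1r\le1-\frac hp],\\
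(G)&\frac1r\big(\frac{2m}p-1\big)&[2<p\le m,\ p\ge p_h,\ r\ge2],\\
(H)&\frac{m-h}r+\kappa\big(\frac1r+\frac hp-1\big)&[2<p\le m,\ p<p_h,\ 1-\frac hp\le\frac1r\le\frac12].
\end{array}
\]
\end{theorem}

The regions cover all pairs $(p,r)$. For fixed $p$ and $r$, the order in $(A)$--$(D)$, in the case $h=m-1$ of $(F)$, and on the line $p=m$ is contained in \cite{GMM}. The exponents in $(F)$--$(H)$ are those found in \cite{BNRS}, and the upper bounds there were already known. What we add are the matching lower bounds in $(E)$--$(H)$ and the uniformity in $p$ and $r$.

The condition $p<p_h$ holds precisely for $2<p<\frac{2m}{m-1}$, for $m-1<p<m$, and, when $m=5$, for $3<p<\frac{10}3$. For example, if $m=3$, $2<p<3$ and $r\ge2$, then
\[
A^3_{p,r}(n)\sim n^{\frac1r+\frac{6-2p}{4-p}\max\{0,\frac1r+\frac2p-1\}}.
\]

\begin{proof}
We have $0\le\varphi\le m$, and $A^m_{p,r}(n)\ge1$ is nondecreasing in $n$. By \eqref{polar} it is therefore enough to treat $\widetilde A=\widetilde A^m_{p,r}(n)$.

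For the upper bounds we use $|T|_\infty\le\|T\|$, the convexity of $\log|T|_r$ in $1/r$, and
\begin{equation}\label{holder}
|T|_r\le n^{m(\frac1r-\frac1s)}|T|_s\qquad(r\le s).
\end{equation}
We also use sections. Suppose that $c=1-\sum_{i>k}1/p_i\in(0,\frac12]$. Fix the first $k$ variables at basis vectors, apply Theorem~\ref{HL}(ii) to each of the $n^k$ resulting forms, and sum. This gives (compare \cite[Proposition 5.6]{Bay})
\begin{equation}\label{section}
|T|_{1/c}\ll n^{kc}\|T\|.
\end{equation}
The lower bounds come from Theorem~\ref{KSZ} and
\begin{equation}\label{lower}
\widetilde A\ge N^{1/r}/\K_p(n,N)\qquad(1\le N\le n^m).
\end{equation}

$\bullet\ (A)$: Clearly $\widetilde A\ge1$. The upper bound is Theorem~\ref{HL}(i) if $p\ge2m$, and Theorem~\ref{HL}(ii) if $m<p<2m$.

$\bullet\ (B)$: Here $m<p\le2m$. Put $c=1-m/p$. Theorem~\ref{HL} gives $|T|_{1/c}\ll\|T\|$ and $|T|_2\ll n^{1/2-c}\|T\|$, so $\widetilde A\ll n^{1/r-c}$ by convexity. Since $\K_p(n,n)\sim n^c$, the choice $N=n$ gives the lower bound.

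$\bullet\ (C)$: For the upper bound, combine \eqref{holder} with Theorem~\ref{HL}(i) if $p\ge2m$, and with Theorem~\ref{HL}(iii) if $p\le2m$. For the lower bound, take $N=n^m$ and use the classical estimate $\K_p(n,n^m)\ll n^{\frac{m+1}2-\frac mp}$, which is \eqref{dense} below.

$\bullet\ (D),(E)$: Fixing all the variables but one gives $|T|_{p'}\le n^{(m-1)/p'}\|T\|$. The upper bound in $(D)$ follows by \eqref{holder}, and that in $(E)$ by convexity between $r=p'$ and $r=\infty$. Theorem~\ref{KSZ}(iii) gives $\K_p(n,n^m)\sim n^{1/p'}$ and $\K_p(n,n^{m-1})\sim1$, which yield the two lower bounds.

In the remaining cases put $k=m-h$, $c=1-h/p\in(0,\frac13]$ and $G=2m/p-1$. The condition $p\ge p_h$ means $G\le k$, and $\kappa=(G-k)/(1-2c)$. Theorems~\ref{HL}(iii) and~\ref{KSZ}(ii) read
\begin{equation}\label{strip}
|T|_2\ll n^{G/2}\|T\|,\qquad \K_p(n,N)\sim\max\{1,(N/n^k)^c,(N/n^G)^{1/2}\}.
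\end{equation}

$\bullet\ (F)$: Convexity between \eqref{section} and $r=\infty$ gives $\widetilde A\ll n^{k/r}$. Since $k<G$, we have $\K_p(n,n^k)\sim1$, so $\widetilde A\gg n^{k/r}$.

$\bullet\ (G)$: Convexity between $r=2$ and $r=\infty$ gives $\widetilde A\ll n^{G/r}$. Since $G\le k$, we have $\K_p(n,\lfloor n^G\rfloor)\sim1$, so $\widetilde A\gg n^{G/r}$.

$\bullet\ (H)$: The affine function $x\mapsto kx+\kappa(x-c)$ equals $kc$ at $x=c$ and $G/2$ at $x=\frac12$. So the upper bound follows from \eqref{section}, \eqref{strip} and convexity. For the lower bound, note that $0<\kappa\le1$, because $1-2c-(G-k)=k(1-2/p)\ge0$. We may thus take $N=\lfloor n^{k+\kappa}\rfloor\le n^m$. As $(k+\kappa-G)/2=\kappa c$, \eqref{strip} gives $\K_p(n,N)\ll n^{\kappa c}$. By \eqref{lower}, $\widetilde A\gg n^{(k+\kappa)/r-\kappa c}$.
\end{proof}

\subsection{An application to complex interpolation}

Let $\mathcal L^n_p$ be the space of $m$-linear forms on $(\ell_p^n)^m$, that is, the $m$-fold injective tensor power of $\ell_{p'}^n$. For $2\le p_0<p_1$, $0<\theta<1$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$, consider the identity
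\[
\iota_n:\mathcal L_p^n\longrightarrow[\mathcal L_{p_0}^n,\mathcal L_{p_1}^n]_\theta .
\]
Kouba \cite{Kou} proved that $\sup_n\|\iota_n\|<\infty$ when $m=2$. For $m\ge3$, counterexamples with $p_0<m<p_1$ appear in \cite{BPR,GMM}, and the case $p_1\le m$ is left open in \cite[Section 2.1]{GMM}. The answer is negative there as well. The argument uses only the exponent $\varphi$, so it could also be based on \cite{BNRS}.

\begin{corollary}
If $m\ge3$, $2\le p_0<p_1\le m$ and $0<\theta<1$, then $\|\iota_n\|\gg n^\omega$ for some $\omega>0$ independent of $n$.
\end{corollary}

\begin{proof}
For $2\le p\le m$ and $2\le r\le3$, Theorem~\ref{main} gives
\[
\varphi(p,r)=\frac mp-\frac12-d(p)\Big(\frac12-\frac1r\Big).
\]
Here $d(2)=m-1$, $d(p)=2m/p-1$ in $(G)$, and in $(H)$
\[
d(p)=m-h+\kappa=2(m-h)+1-\frac{2(h-1)(m-h)}{2h-p}.
\]
Replacing $p$ by $\tilde p$ changes $\|T\|$ by a factor of at most $n^{m|1/p-1/\tilde p|}$. Hence $\varphi$, and with it $d$, is continuous in $p$. The formulas show that $d$ is strictly decreasing on each of finitely many intervals that partition $(2,m]$, and so on all of $[2,m]$.

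Let $\frac1r=\frac{1-\theta}3+\frac\theta2$. Interpolating the coefficient maps gives
\[
\widetilde A^m_{p,r}(n)\le\|\iota_n\|\,\widetilde A^m_{p_0,3}(n)^{1-\theta}\,\widetilde A^m_{p_1,2}(n)^\theta.
\]
The claim follows with $\omega=(1-\theta)(d(p_0)-d(p))/6$.
\end{proof}

\section{Sparse unimodular forms with small norm}\label{secsparse}

For a finite family $b$ of scalars let
\[
\|b\|_*=\min\{\|b'\|_1+\sqrt n\,\|b''\|_2:\ b=b'+b''\}.
\]
This is a norm, and it is monotone in $|b|$. For $\mathcal S\subset[n]^m$ put
\[
\Phi(\mathcal S)=\sup\Big\{\big\|\big(x_1(v_1)\cdots x_m(v_m)\big)_{v\in\mathcal S}\big\|_*:\ x_i\in B_{\ell_{p_i}^n}\Big\}.
\]
The first lemma is the usual tail bound for Rademacher sums (see \cite{MS}) combined with a net.

\begin{lemma}\label{signs}
For every $\mathcal S\subset[n]^m$ there is a form $T$ with $T_v=\pm1$ on $\mathcal S$, $T_v=0$ elsewhere, and $\|T\|\ll\Phi(\mathcal S)$.
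\end{lemma}

\begin{proof}
Each ball $B_{\ell_{p_i}^n}$ contains a $\frac1{2m}$-net with at most $(1+4m)^{2n}$ points. By multilinearity, $\|T\|$ is at most twice the maximum of $|T|$ on the product of these nets.

Choose the signs independently and uniformly, fix $x$ in that product, and let $L\ge1$. Take an optimal decomposition $b'+b''$ of $(x_1(v_1)\cdots x_m(v_m))_{v\in\mathcal S}$. Hoeffding's inequality for the real and imaginary parts shows that
\[
|T(x)|\le\|b'\|_1+L\sqrt n\,\|b''\|_2\le L\,\Phi(\mathcal S)
\]
with probability at least $1-4e^{-L^2n/4}$. For $L=L(m)$ large enough, a union bound finishes the proof.
\end{proof}

If all $p_i\ge2$, then $\|x_i\|_2\le n^{1/2-1/p_i}$ on $B_{\ell_{p_i}^n}$. Taking $b'=0$, we get for every $\mathcal S$
\begin{equation}\label{dense}
\Phi(\mathcal S)\le n^{\frac{m+1}2-\sigma},\qquad\text{and so}\qquad \K_{\mathbf p}(n,N)\ll n^{\frac{m+1}2-\sigma}.
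\end{equation}

We now place ourselves in the setting of Theorem~\ref{KSZ}(ii). Put $a_i=1/p_i$, so that $\frac12\ge a_1\ge\dots\ge a_m\ge0$. We have $k\le m-1$ and
\begin{equation}\label{crange}
0<c\le\tfrac12,\qquad c\le a_i\quad(i\le k).
\end{equation}
Indeed, $c=1-\sigma$ if $k=0$, while for $k\ge1$ the minimality of $k$ gives $c\le a_k$. Define
\[
\eta=\sum_{i\le k}(1-2a_i),\qquad\lambda=\frac N{n^{k+1}},\qquad D=\max\Big\{1,\frac N{n^k}\Big\},\qquad S=N^{\frac12}n^{\frac12-\sigma}.
\]
Since $2\sigma=k-\eta+2-2c$, we have
\begin{equation}\label{Ssq}
S^2=\lambda\,n^{\eta+2c}.
\end{equation}
The heart of the paper is the following choice of support.

\begin{proposition}\label{support}
Let $\delta=2^{-m-6}$, $1\le j\le m$ and $1\le N\le\delta n^j$. There is a set $\mathcal S\subset[n]^m$ with $N$ points, any two of which agree in fewer than $j$ coordinates, such that $\Phi(\mathcal S)\ll D^c+S$.
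\end{proposition}

We need two lemmas. The first says that a sum of independent nonnegative terms is comparable to its mean, or smaller, once a few terms are set aside.

\begin{lemma}\label{split}
Let $\xi^1,\dots,\xi^M$ be independent, identically distributed points of a finite set. Let $F\ge0$ be a function on that set and $\mu=M\,\E F(\xi^1)$. Let $s>0$, $\tau\ge1$ and $C_0\ge2$. With probability at least $1-2e^{-(C_0-2)s\tau}$, there is a partition $[M]=X\cup Y\cup Z$ such that
\begin{equation}\label{XYZ}
|X|\le C_0s,\quad|Y|\le C_0s\tau,\quad\sum_{\nu\in Y}F(\xi^\nu)\le C_0\tau e^\tau\mu,\quad\sum_{\nu\in Z}F(\xi^\nu)\le C_0\mu .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\mu>0$. Let
\[
X=\{\nu:F(\xi^\nu)>e^\tau\mu/s\},\qquad Z=\{\nu:F(\xi^\nu)\le\mu/(s\tau)\},
\]
and let $Y$ consist of the remaining indices. For any $\psi\ge0$, independence gives
\[
\E\exp\sum_\nu\psi(\xi^\nu)\le\exp\big(M\,\E(e^{\psi(\xi^1)}-1)\big).
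\]
We apply this to $\psi_1=\tau\mathbf 1_{\{F>e^\tau\mu/s\}}$ and to $\psi_2=\min\{1,s\tau F/\mu\}$. Both satisfy $e^{\psi}-1\le2s\tau F/\mu$, so the right side is at most $e^{2s\tau}$.

By Markov's inequality, with the stated probability $\sum_\nu\psi_i(\xi^\nu)\le C_0s\tau$ for $i=1,2$. The bound for $\psi_1$ controls $|X|$. The bound for $\psi_2$ controls $|Y|$ and the sum over $Z$. Finally, the sum over $Y$ is at most $|Y|e^\tau\mu/s$.
\end{proof}

The second lemma discretizes the test vectors. The index $t$ will always range over the integers $0\le t\le\log_2n$. A \emph{profile} consists of a partition $[n]=\bigcup_tI_t$ with $|I_t|\le2^t$ and a nonincreasing sequence of numbers $y_t\in\{1,2^{-1},\dots,2^{-2t}\}$ such that
\begin{equation}\label{rho}
\sum_t\rho_t\le4m+4,\qquad\text{where }\rho_t=2^ty_t .
\end{equation}
For $w\in I_t$ we put $\lev(w)=t$ and $u(w)=y_t$. Thus $0<u\le1$ and $\sum_wu(w)\ll1$. By H\"older's inequality,
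\begin{equation}\label{usum}
\sum_{w\in J}u(w)^b\ll|J|^{1-b}\qquad(\emptyset\ne J\subset[n],\ 0\le b\le1).
\end{equation}

\begin{lemma}\label{profile}
Given $x_i\in B_{\ell_{p_i}^n}$, $i\in[m]$, there is a profile with $|x_i|\le u^{a_i}$ for all $i$. Moreover, for each $t$, the initial segment $(I_l,y_l)_{l\le t}$ of a profile can take at most $\exp(6\cdot2^t\log(en/2^t))$ values.
\end{lemma}

\begin{proof}
Let $u_0=\max\{|x_i|^{p_i}:p_i<\infty\}$. Then $u_0\le1$ and $\sum_wu_0(w)\le m$. Rank the points of $[n]$ by decreasing values of $u_0$, and let $u_0^*(l)$ be the value at rank $l$. Let $I_t$ be the set of points with rank in $[2^t,2^{t+1})$. Let $y_t$ be the least integer power of $2$ that is at least $\max\{u_0^*(2^t),4^{-t}\}$. Then $u\ge u_0$, and \eqref{rho} holds because $\sum_t2^tu_0^*(2^t)\le2m$.

There are at most $(2l+1)(en/2^l)^{2^l}$ choices for $(I_l,y_l)$. The count now follows from
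\[
\sum_{l\le t}\Big(\log(2l+1)+2^l\log\frac{en}{2^l}\Big)\le2^{t+1}\Big(1+\log2+\log\frac{en}{2^t}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{support}]
We add an auxiliary coordinate with $a_{m+1}=0$, so that the coordinate $k+2$ always exists. Given a profile, define for $v\in[n]^{m+1}$
\[
f(v)=u(v_{k+1})\prod_{i\le k}u(v_i)^{2a_i},\qquad g(v)=f(v)\,u(v_{k+2})^{1-2c}.
\]
Let $f_t$ be $f$ times the indicator of $\{\lev(v_1)\le\dots\le\lev(v_{k+1})=t\}$. Let $g_t$ be $g$ times the indicator of $\{\lev(v_1)\le\dots\le\lev(v_{k+2})=t\}$. Both $f_t$ and $g_t$ are determined by the initial segment $(I_l,y_l)_{l\le t}$.

For $v$ uniformly distributed in $[n]^{m+1}$, \eqref{usum} and \eqref{Ssq} give
\begin{equation}\label{means}
2N\,\E f_t\ll\lambda\,2^{t\eta}\rho_t,\qquad\sum_t2N\,\E g_t\le2N\,\E g\ll\frac N{n^{k+2}}\,n^{\eta+2c}=\frac{S^2}n .
\end{equation}

\medskip
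$\bullet$ \emph{Step 1: the support.}
Let $\xi^1,\dots,\xi^{2N}$ be independent uniform points of $[n]^{m+1}$. Call an index $\nu$ \emph{good} if both of the following hold:
\begin{enumerate}
\item[(a)] for each $J\subset[m+1]$, at most $3\cdot2^{m+5}\max\{1,N/n^{|J|}\}$ indices $\nu'$ satisfy $\xi^{\nu'}|_J=\xi^\nu|_J$;
\item[(b)] no $\xi^{\nu'}$ with $\nu'\ne\nu$ agrees with $\xi^\nu$ in $j$ or more coordinates.
\end{enumerate}
The expected count in (a) is at most $1+2N/n^{|J|}$. So (a) fails with probability at most $\frac1{16}$. Condition (b) fails with probability at most $2^{m+1}\cdot2N/n^j\le\frac1{16}$. Hence, with probability at least $\frac34$, there are at least $N$ good indices.

For $0<\varepsilon\le1$ put
\[
s_t(\varepsilon)=2^t/\varepsilon,\qquad\tau_t(\varepsilon)=1+\varepsilon\log(n/2^t).
\]
Then $s_t\tau_t\ge2^t\log(en/2^t)$. For each profile, each $t$ and each permutation $\pi$ of $[m+1]$, we apply Lemma~\ref{split} to the permuted points $\xi^\nu\circ\pi$ and to two functions:
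\begin{itemize}
\item[--] $F=g_t$, with $s=s_t(\frac14)$ and $\tau=\tau_t(\frac14)$;
\item[--] $F=f_t$, with $s=s_t(\varepsilon_0)$ and $\tau=\tau_t(\varepsilon_0)$, where $\varepsilon_0=(\eta+c)/(3m)\in(0,\frac13]$.
\end{itemize}
By the count in Lemma~\ref{profile}, the probability that one of these partitions fails to exist is at most
\[
4(m+1)!\sum_t\exp\Big(-(C_0-8)\,2^t\log\frac{en}{2^t}\Big)<\frac12,
\]
provided $C_0=C_0(m)$ is large enough.

Fix a realization in which all these partitions exist and there is a set $\Gamma$ of $N$ good indices. Let $\mathcal S$ be the projection of $\{\xi^\nu:\nu\in\Gamma\}$ onto the first $m$ coordinates. By (b), $\mathcal S$ has $N$ points, and any two agree in fewer than $j$ coordinates. By (a), for all $J\subset[m+1]$ and $z\in[n]^J$,
\begin{equation}\label{codeg}
|\{\nu\in\Gamma:\xi^\nu|_J=z\}|\ll\max\{1,N/n^{|J|}\}.
\end{equation}
The rest of the proof is deterministic.

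\medskip
$\bullet$ \emph{Step 2: rearrangement.}
Fix $x_i\in B_{\ell_{p_i}^n}$ and a profile as in Lemma~\ref{profile}. Partition $\Gamma$ into $(m+1)!$ sets $\Gamma_\pi$ so that, for $\nu\in\Gamma_\pi$, the point $v=\xi^\nu\circ\pi$ satisfies $\lev(v_1)\le\dots\le\lev(v_{m+1})$. Then $u(v_1)\ge\dots\ge u(v_{m+1})$. The $a_i$ are also nonincreasing, so the rearrangement inequality gives
\[
\prod_{i\le m}|x_i(\xi^\nu_i)|\le\prod_{i\le m+1}u(\xi_i^\nu)^{a_i}\le\prod_{i\le m+1}u(v_i)^{a_i}.
\]
Since $a_{k+1}\le\frac12$ and $\sum_{i>k}a_i=1-c$,
\[
\prod_{i>k}u(v_i)^{a_i}\le u(v_{k+1})^{a_{k+1}}u(v_{k+2})^{1-c-a_{k+1}}\le u(v_{k+1})^{\frac12}u(v_{k+2})^{\frac12-c}.
\]
Thus $\prod_i|x_i(\xi_i^\nu)|\le g(v)^{1/2}$.

From now on we fix $\pi$ and regard $v=\xi^\nu\circ\pi$, $f$ and $g$ as functions of $\nu\in\Gamma_\pi$. By the triangle inequality, it suffices to prove
\begin{equation}\label{goal}
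\|(g^{1/2})_{\Gamma_\pi}\|_*\ll D^c+S.
\end{equation}

\medskip
$\bullet$ \emph{Step 3: the coordinate $k+2$.}
On $\{\nu\in\Gamma_\pi:\lev(v_{k+2})=t\}$ we have $g=g_t$. Let $X_t,Y_t,Z_t$ be the intersections of this set with the three parts obtained for $g_t$ in Step 1. By \eqref{XYZ} and \eqref{means},
\[
\sqrt n\Big(\sum_t\sum_{Z_t}g\Big)^{1/2}\ll S.
\]
Let $\tau=\tau_t(\frac14)$, so that $\tau e^{\tau/2}\le e^{3\tau/2}\ll(n/2^t)^{3/8}$. The Cauchy--Schwarz inequality gives
\[
\sum_{Y_t}g^{1/2}\ll(2^t\tau)^{1/2}\Big(\tau e^\tau\frac{S^2}n\Big)^{1/2}\ll S\Big(\frac{2^t}n\Big)^{1/8},
\]
and the sum of these bounds over $t$ is $\ll S$.

It remains to treat $E=\bigcup_tX_t$. Since $|X_t|\ll2^t$, we have
\[
|E|\ll n,\qquad\sum_Eu(v_{k+2})\ll\sum_t\rho_t\ll1.
\]
Define $q\in[\frac12,1)$ by $1/q=1+2c$. By H\"older's inequality,
\[
\sum_Eg^{1/2}=\sum_Ef^{1/2}u(v_{k+2})^{\frac12-c}\le\Big(\sum_Ef^q\Big)^{\frac12+c}\Big(\sum_Eu(v_{k+2})\Big)^{\frac12-c}\ll\|f\|_{\ell_q(E)}^{1/2}.
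\]
So \eqref{goal} will follow from
\begin{equation}\label{goal2}
\|f\|_{\ell_q(E)}\ll D^{2c}+S^2.
\end{equation}

\medskip
$\bullet$ \emph{Step 4: the coordinate $k+1$.}
We use repeatedly H\"older's inequality in the form
\begin{equation}\label{qH}
\|b\,\tilde b\|_q\le\|b\|_{1/(2c)}\|\tilde b\|_1 .
\end{equation}
In particular, $\|f\|_{\ell_q(E')}\le|E'|^{2c}\sum_{E'}f$ for every $E'\subset E$.

Suppose first that $\lambda\ge1$. By \eqref{codeg}, each value of $(v_1,\dots,v_{k+1})$ occurs $\ll\lambda$ times. Hence $\sum_Ef\ll\lambda n^\eta$ by \eqref{usum}, and $\|f\|_{\ell_q(E)}\ll\lambda n^{\eta+2c}=S^2$.

Suppose now that $\lambda<1$. On $\{\nu\in E:\lev(v_{k+1})=t\}$ we have $f=f_t$. Let $X'_t,Y'_t,Z'_t$ be the intersections of this set with the three parts obtained for $f_t$ in Step 1, and let $X',Y',Z'$ be their unions over $t$. As $q\ge\frac12$, it is enough to prove \eqref{goal2} separately on $X'$, $Y'$ and $Z'$. The number $\varepsilon_0$ may be arbitrarily small, but it will enter only through
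\begin{equation}\label{eps}
\varepsilon_0^{-2c}\le\varepsilon_0^{-(\eta+2c)}\le\varepsilon_0^{-6m\varepsilon_0}\le e^{6m}.
\end{equation}

\emph{The set $Z'$.} By \eqref{XYZ}, \eqref{means} and \eqref{rho},
\[
\|f\|_{\ell_q(Z')}\ll n^{2c}\sum_t\lambda\,2^{t\eta}\rho_t\ll S^2.
\]

\emph{The set $Y'$.} Let $\tau=\tau_t(\varepsilon_0)$. Then $\tau^{1+2c}e^\tau\le e^{3\tau}\ll(n/2^t)^{\eta+c}$. By \eqref{XYZ}, \eqref{means}, \eqref{eps} and \eqref{Ssq},
\[
\|f\|_{\ell_q(Y'_t)}\ll\Big(\frac{2^t\tau}{\varepsilon_0}\Big)^{2c}\tau e^\tau\lambda\,2^{t\eta}\rho_t\ll S^2\Big(\frac{2^t}n\Big)^{c}\rho_t .
\]
We take the $\ell_q$-norm in $t$ and apply \eqref{qH} to get
\[
\|f\|_{\ell_q(Y')}\ll S^2\Big(\sum_t\Big(\frac{2^t}n\Big)^{1/2}\Big)^{2c}\sum_t\rho_t\ll S^2.
\]

\emph{The set $X'$.} Let $U=\prod_{i\le k}u(v_i)$, with $U=1$ if $k=0$, and let $\theta=\max\{0,1-\eta-2c\}$. For $i\le k$ we have $2a_i\ge1-\eta$ and, by \eqref{crange}, $2a_i\ge2c$. Thus $2a_i\ge2c+\theta$, and since $u\le1$,
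\[
f\le U^{2c}\cdot U^\theta u(v_{k+1}).
\]
By \eqref{codeg}, each value of $(v_1,\dots,v_k)$ occurs $\ll D$ times. As $\lambda<1$, each value of $(v_1,\dots,v_{k+1})$ occurs $\ll1$ times. Therefore
\[
\sum_{X'}U\ll D,\qquad\sum_{X'_t}U\ll|I_t|\le2^t .
\]
Now $|X'_t|\ll2^t/\varepsilon_0$ and $1-\theta\le\eta+2c$. So H\"older's inequality and \eqref{eps} give
\[
\sum_{X'_t}U^\theta\le|X'_t|^{1-\theta}\Big(\sum_{X'_t}U\Big)^\theta\ll2^t\varepsilon_0^{-(1-\theta)}\ll2^t .
\]
Finally, by \eqref{qH},
\[
\|f\|_{\ell_q(X')}\le\Big(\sum_{X'}U\Big)^{2c}\sum_ty_t\sum_{X'_t}U^\theta\ll D^{2c}\sum_t\rho_t\ll D^{2c}.
\]
This proves \eqref{goal2}, and with it the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KSZ}]
$\bullet$ (i): The lower bound is Theorem~\ref{HL}(i). For the upper bound, let $d=\lceil N^{1/m}\rceil\le n$, choose any $N$ points of $[d]^m$, and apply \eqref{dense} in dimension $d$.

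$\bullet$ (ii): The three lower bounds are $|T|_\infty\le\|T\|$, \eqref{section} and Theorem~\ref{HL}(iii). If $N>\delta n^m$, then $S\gg n^{\frac{m+1}2-\sigma}$ and the upper bound follows from \eqref{dense}. Otherwise, apply Proposition~\ref{support} with $j=m$, and then Lemma~\ref{signs}.

$\bullet$ (iii): Let $D=\max\{1,N/n^{m-1}\}$. Some line parallel to the last axis contains at least $D$ points of the support, which gives the lower bound $D^{1/p'}$. When all $p_i=2$, we have $k=m-1$ and $c=\frac12$. So (ii) provides a form with $N$ coefficients $\pm1$ and norm $\ll D^{1/2}$ on $(\ell_2^n)^m$. Its norm on $(\ell_1^n)^m$ is $1$. By multilinear interpolation \cite[Section 4.4]{BL}, its norm on $(\ell_p^n)^m$ is $\ll D^{1/p'}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{steiner}]
It suffices to treat $p=2$. The other cases follow from $B_{\ell_p^n}\subset B_{\ell_2^n}$ for $p\le2$ and $B_{\ell_p^n}\subset n^{1/2-1/p}B_{\ell_2^n}$ for $p\ge2$.

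Let $d=\lfloor n/m\rfloor$ and $N=\lfloor\delta d^{m-1}\rfloor$. If $N=0$, then $n\ll1$ and we take $P=z_1\cdots z_m$. Otherwise, apply Proposition~\ref{support} in dimension $d$, with all $p_i=2$ and $j=m-1$, and then Lemma~\ref{signs}. We obtain a form $T$ with $N\gg n^{m-1}$ coefficients $\pm1$ and $\|T\|\ll1$. Any two monomials of the polynomial \eqref{blocks} share at most $m-2$ variables, so it is the required Steiner polynomial.
\end{proof}

\section{The constants in the Hardy--Littlewood inequalities}\label{secHL}

The result proved here is known. We give the argument only to show that the constants depend on $m$ alone.

\begin{proof}[Proof of Theorem~\ref{HL}]
Let $x_j\in B_{\ell_{p_j}^n}$ and $b_v=|T_v|\prod_j|x_j(v_j)|$. We apply Littlewood's mixed inequality, a consequence of the multiple Khinchin inequality \cite{BH}, to the form on $(\ell_\infty^n)^m$ with coefficients $T_v\prod_jx_j(v_j)$. This form has norm at most $\|T\|$, so for each $i$
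\begin{equation}\label{mixed}
\sum_{w\in[n]}\Big(\sum_{v:\,v_i=w}b_v^2\Big)^{1/2}\le C_m\|T\|.
\end{equation}

Assume $T\neq0$, and let $r$ be the exponent in the inequality to be proved. Let $V$ be a random point with law $\mu(v)=|T_v|^r/|T|_r^r$ and marginals $\mu_j$. Denote by $H$ and $H_j$ the Shannon entropies of $\mu$ and $\mu_j$. Choose $x_j=\mu_j^{1/p_j}$, with $x_j\equiv1$ if $p_j=\infty$, and choose $i$ with $H_i$ maximal. The left side of \eqref{mixed} is at least
\[
\E\bigg[\frac1{\mu_i(V_i)}\,\E\Big(b_V^2\,\frac{\mu_i(V_i)}{\mu(V)}\ \Big|\ V_i\Big)^{1/2}\bigg].
\]
By two applications of Jensen's inequality, the logarithm of this is at least $\frac12(H+H_i)+\E\log b_V$. Moreover,
\[
\E\log b_V=\log|T|_r-\frac Hr-\sum_j\frac{H_j}{p_j}\ge\log|T|_r-\frac Hr-\sigma H_i.
\]
Hence
\[
\log\frac{C_m\|T\|}{|T|_r}\ge\Big(\frac12-\frac1r\Big)H+\Big(\frac12-\sigma\Big)H_i .
\]
Parts (i), (ii) and (iii) follow from $H_i\ge H/m$, $H_i\le H$ and $H_i\le\log n$, respectively.
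\end{proof}

\end{document}
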